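\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\bar{\mathbb{Q}}_\ell}
\newcommand{\EEx}{\EE^\times}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bG}{\bar{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\CSiso}[1]{\CS(#1)_{/\mathrm{iso}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
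\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\id}{id}

\title{From a surjective Lang map to the function-sheaf dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cunningham and Roe classified the character sheaves on a smooth commutative group scheme $G$ over a finite field $k$: their isomorphism classes form an extension of the character group of $G(k)$ by the Frobenius invariants in the second cohomology of the component group. We give a short, direct proof, which rests on Lang's theorem, Galois descent and the divisibility of $\EEx$. The main device is a surjective version of the Lang map, with which the classical construction of character sheaves applies to disconnected groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a smooth commutative group scheme over a finite field $k$, with Frobenius endomorphism $F$. When $G$ is connected, the Lang map $\lambda=F-\id$ is a Galois covering of $G$ with group $G(k)$. A character of $G(k)$ therefore defines a local system on $G$, and the trace of Frobenius recovers the character \cite[Sommes trig., 1.4]{SGA4h}. When $G$ is disconnected, $\lambda$ may miss some components, and the construction produces no sheaf on those.

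With N\'eron models of $p$-adic tori in view, Cunningham and Roe \cite{CR18} defined a category $\CS(G)$ of character sheaves for arbitrary $G$, with no finiteness condition on the group $\pi_0(\bG)$ of geometric components. The purpose of this paper is to give a simpler proof of their main theorem \cite[Thm.~3.6]{CR18}. Here $\W$ is the Weil group of $k$ and $G(k)^*=\Hom(G(k),\EEx)$.

\begin{theorem*}[Thm.~\ref{thm:main}]
For every smooth commutative group scheme $G$ over $k$ there is a canonical exact sequence
\[
0\longrightarrow \Hh^2(\pi_0(\bG),\EEx)^{\W}\longrightarrow \CSiso{G}\xrightarrow{\ \Tr_G\ } G(k)^*\longrightarrow 0,
\]
where $\Tr_G$ is the trace of Frobenius.
\end{theorem*}

After fixing conventions (\S\ref{sec:recall}), we prove surjectivity by enlarging the source of the Lang map (\S\ref{sec:surj}). Let $D$ be the group $G(\bk)$, regarded as discrete, and consider
\[
f:\bG\times D\to\bG,\qquad f(g,d)=Fg-g+d.
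\]
This is a covering of all of $\bG$, and Frobenius lifts to it as $(g,d)\mapsto(Fg+d,d)$. The lift fixes the kernel of $f$, and it translates the fibre over a rational point $x$ by $(x,0)$. These are the properties of the Lang covering on which the classical construction depends.

We then compute the kernel (\S\ref{sec:ker}). A character sheaf with trivial trace is constant on $\bG$, so it is described by two functions, on $\pi_0(\bG)^2$ and on $\pi_0(\bG)$. The first is a $2$-cocycle, and we check by hand that its class is a complete invariant. The theorem follows, and the same formulas give a canonical splitting of the sequence and the automorphism groups in $\CS(G)$ (\S\ref{sec:dict}).

\subsection*{Relation to other work}
The proof in \cite{CR18} treats connected groups by descent to $k$ and the classical dictionary, and \'etale groups by a Hochschild--Serre spectral sequence. It then shows that $G\mapsto\CSiso{G}$ takes the component group sequence to an exact sequence, and concludes with the snake lemma. The later treatment in \cite[\S2]{CR21} builds on that proof. Our argument needs none of these steps, and it does not assume the connected case. In particular it avoids extending isogenies from $G^0$ to $G$, which is the source of surjectivity in \cite{CR18}. The extension lemma used there fails as stated (Example~\ref{ex:isogeny}), so the present proof also closes a gap. All numbered references to \cite{CR18} are to its arXiv version.

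Several ideas are borrowed. Proposition~\ref{prop:surj} is the construction of Lang and Deligne, applied to a different covering, and Lemma~\ref{lem:constant} is the standard argument for connected groups; for accounts of that case see \cite[Lemma~1.10]{BD}, \cite[App.~A]{Yun} and \cite[\S2]{ST}. The pairs of cochains in \S\ref{ssec:cocycles}, and the use of divisibility to handle them, come from the treatment of \'etale groups in \cite[\S\S2.3--2.4]{CR18}. The two statements in Corollary~\ref{cor:more} are due to Cunningham and Roe \cite[Thm.~2.5]{CR21}, \cite[Thm.~3.9]{CR18}. We have not found the covering $f$ with its Frobenius lift in the literature.

\tableofcontents

\section{Definitions and background}\label{sec:recall}

\subsection{Notation}

Fix an algebraic closure $\bk$ of the finite field $k$ and a prime $\ell\neq\operatorname{char}k$. Let $G$ be a smooth commutative group scheme over $k$, written additively. Put $\bG=G\times_k\bk$, with addition $\bar m:\bG\times\bG\to\bG$. A \emph{point} always means a $\bk$-point. The identity component $G^0$ is geometrically connected and of finite type \cite[Exp.~VI$_{\mathrm A}$, \S2]{SGA3}. The components of $\bG$ are the translates of $\bG^0$, and they form the group
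\[
\Pi:=\pi_0(\bG)=G(\bk)/G^0(\bk).
\]
Let $F:\bG\to\bG$ be the $\bk$-linear Frobenius endomorphism and put $\lambda=F-\id$. The points of $\ker\lambda$ are the elements of $G(k)$. The Weil group $\W\subset\Gal(\bk/k)$ is generated by the geometric Frobenius $\Fr$, which acts on $\Pi$ by $F^{-1}$. Thus $\W$-invariance is the same as $F$-invariance.

A \emph{character} of an abelian group $A$ is any element of $A^*=\Hom(A,\EEx)$. Since $\EEx$ is divisible, every character of a subgroup of $A$ extends to $A$.

A \emph{local system} on a smooth $\bk$-scheme is a lisse $\EE$-sheaf on each connected component, and morphisms are likewise given component by component. On a connected scheme, a section or morphism of local systems is determined by its value at any one point. In particular, identities between morphisms can be checked on stalks.

\subsection{Character sheaves and the trace of Frobenius}

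We recall \cite[Def.~1.1]{CR18}, writing its commutative diagrams on stalks.

\begin{definition}\label{def:CS}
A \emph{character sheaf} $\cL=(\bL,\mu,\phi)$ on $G$ consists of a rank-one local system $\bL$ on $\bG$ and isomorphisms $\mu:\bar m^*\bL\to\bL\boxtimes\bL$ and $\phi:F^*\bL\to\bL$, whose stalks $\mu_{x,y}:\bL_{x+y}\to\bL_x\otimes\bL_y$ and $\phi_x:\bL_{Fx}\to\bL_x$ satisfy
\begin{align}
(\mu_{x,y}\otimes\id)\circ\mu_{x+y,z}&=(\id\otimes\mu_{y,z})\circ\mu_{x,y+z},\label{eq:assoc}\\
\mu_{x,y}\circ\phi_{x+y}&=(\phi_x\otimes\phi_y)\circ\mu_{Fx,Fy}.\label{eq:frob}
\end{align}
A morphism $\cL\to\cL'$ is a morphism of local systems $\rho:\bL\to\bL'$ such that
\begin{equation}\label{eq:mor}
(\rho_x\otimes\rho_y)\circ\mu_{x,y}=\mu'_{x,y}\circ\rho_{x+y}
\qquad\text{and}\qquad
\rho_x\circ\phi_x=\phi'_x\circ\rho_{Fx}.
\end{equation}
\end{definition}

In \cite{CR18} the map $\phi$ is defined using $\id_G\times\Fr$ in place of $F$. The two differ by a power of the absolute Frobenius, so their pullback functors are canonically isomorphic, compatibly with tensor products and with morphisms defined over $k$ \cite[Exp.~XV, \S\S1--2]{SGA5}. The resulting categories $\CS(G)$ are therefore the same.

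The isomorphism classes of character sheaves form a group $\CSiso{G}$ under tensor product. For $x\in G(k)$, the automorphism $\phi_x$ of the line $\bL_x$ is a scalar $t_\cL(x)$. By \eqref{eq:frob}, $t_\cL$ is a character, and $\cL\mapsto t_\cL$ defines the homomorphism $\Tr_G:\CSiso{G}\to G(k)^*$.

\subsection{Lang's theorem and descent}

We use two geometric facts. The first is Lang's theorem \cite{Lang}:
\begin{enumerate}
\item[(L)] The homomorphism $\lambda:\bG^0\to\bG^0$ is finite, \'etale and surjective, with kernel $G^0(k)$.
\end{enumerate}
It implies that $G(k)\to\Pi^F$ is surjective. Indeed, if the component of a point $x$ is fixed by $F$, then $\lambda x=\lambda y$ for some $y\in G^0(\bk)$, and $x-y$ is a rational point of that component.

The second is Galois descent. Let $K$ be a discrete abelian group. By a \emph{$K$-covering} we mean a $K$-torsor $f:Y\to X$ of smooth $\bk$-schemes which is finite on each component of $Y$. Pullback along a $K$-covering identifies local systems on $X$ with $K$-equivariant local systems on $Y$. This is ordinary finite Galois descent even when $K$ is infinite. To see this, let $Y_0$ be a component of $Y$ above a component $X_0$ of $X$, and let $K_0$ be its stabilizer. Then $Y_0\to X_0$ is a finite Galois covering with group $K_0$. As $K$ permutes the components of $f^{-1}(X_0)$ transitively, $K$-equivariant local systems on $f^{-1}(X_0)$ are the same as $K_0$-equivariant local systems on $Y_0$.

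We need the following two consequences, the first obtained by descending the constant sheaf.
\begin{enumerate}
\item[(D1)] For each $\psi\in K^*$ there are a rank-one local system $\mathcal E$ on $X$ and a nowhere vanishing section $v$ of $f^*\mathcal E$ whose values $v_y\in\mathcal E_{f(y)}$ satisfy $v_{y+\kappa}=\psi(\kappa)^{-1}v_y$ for all $\kappa\in K$.
\item[(D2)] A section of $f^*\mathcal E$, or a morphism $f^*\mathcal E\to f^*\mathcal E'$, descends to $X$ if its value at a point $y$ depends only on $f(y)$.
\end{enumerate}

\section{Character sheaves with prescribed trace}\label{sec:surj}

\subsection{A surjective Lang map}

Let $D$ be the constant group scheme over $\bk$ with group of points $G(\bk)$, and put $H=\bG\times D$. Define homomorphisms $f:H\to\bG$ and $\Phi:H\to H$ by
\[
f(g,d)=\lambda g+d,\qquad \Phi(h)=h+(f(h),0).
\]
Let $K$ be the group of points of $\ker f$. It contains $G(k)$, embedded by $x\mapsto(x,0)$.

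\begin{lemma}\label{lem:cover}
The map $f$ is a $K$-covering. Moreover $f\circ\Phi=F\circ f$, and $\Phi$ is the identity on $K$.
\end{lemma}

\begin{proof}
On each component of $H$, the map $f$ is a translate of $\lambda:\bG^0\to\bG^0$, so it is finite and \'etale there by (L). It is surjective because $f(0,d)=d$. A surjective \'etale homomorphism over $\bk$ is a torsor under its kernel, which is a constant group scheme. Finally, $f(\Phi h)=f(h)+\lambda f(h)=Ff(h)$, and $\Phi h=h$ when $f(h)=0$.
\end{proof}

\subsection{From characters to character sheaves}

\begin{proposition}\label{prop:surj}
Each $\psi\in K^*$ determines a character sheaf $\cL_\psi$ on $G$ with trace $\psi|_{G(k)}$. Consequently $\Tr_G$ is surjective.
\end{proposition}

\begin{proof}
By (D1) there are a rank-one local system $\bL$ on $\bG$ and a nowhere vanishing section $v$ of $f^*\bL$ with $v_{h+\kappa}=\psi(\kappa)^{-1}v_h$. Define $\mu$ and $\phi$ by
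\begin{equation}\label{eq:def}
\mu(v_{h+h'})=v_h\otimes v_{h'},\qquad \phi(v_{\Phi h})=v_h.
\end{equation}
Each formula sends one nowhere vanishing section to another. Since $f$ is a homomorphism and $f\Phi=Ff$, they define isomorphisms
\[
(f\times f)^*\bar m^*\bL\to(f\times f)^*(\bL\boxtimes\bL)
\qquad\text{and}\qquad
f^*F^*\bL\to f^*\bL.
\]
Translating $h$ and $h'$ by $\kappa,\kappa'\in K$ multiplies both vectors in the first formula by $\psi(\kappa+\kappa')^{-1}$. It multiplies both vectors in the second by $\psi(\kappa)^{-1}$, because $\Phi\kappa=\kappa$. So $\mu$ and $\phi$ descend, by (D2).

Both sides of \eqref{eq:assoc} send $v_{h+h'+h''}$ to $v_h\otimes v_{h'}\otimes v_{h''}$. Both sides of \eqref{eq:frob} send $v_{\Phi(h+h')}=v_{\Phi h+\Phi h'}$ to $v_h\otimes v_{h'}$. Hence $\cL_\psi=(\bL,\mu,\phi)$ is a character sheaf.

If $f(h)=x\in G(k)$, then $\Phi h=h+(x,0)$, so $v_{\Phi h}=\psi(x,0)^{-1}v_h$ and $\phi(v_h)=\psi(x,0)v_h$. Thus the trace of $\cL_\psi$ is $\psi|_{G(k)}$. The last assertion holds because every character of $G(k)$ extends to $K$.
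\end{proof}

\section{Character sheaves with trivial trace}\label{sec:ker}

\subsection{The underlying local system}

\begin{lemma}\label{lem:constant}
If $\cL$ is a character sheaf with $t_\cL=1$, then $\bL$ is isomorphic to the constant sheaf $\EE$ on $\bG$.
\end{lemma}

\begin{proof}
Since $F=\lambda+\id$, pulling back $\mu$ along $(\lambda,\id):\bG\to\bG\times\bG$ gives an isomorphism $F^*\bL\to\lambda^*\bL\otimes\bL$. Compose it with $\phi^{-1}$. As $\bL$ has rank one, the result is given by a nowhere vanishing section $\sigma$ of $\lambda^*\bL$:
\[
\mu_{\lambda g,g}(\phi_g^{-1}u)=\sigma_g\otimes u\qquad(u\in\bL_g).
\]
For $g\in G^0(k)$ we have $\phi_g=\id$, so $\mu_{0,g}(u)=\sigma_g\otimes u$. Then \eqref{eq:assoc} at $(0,0,g)$ reads $\sigma_0\otimes\sigma_g\otimes u=\sigma_g\otimes\sigma_g\otimes u$, whence $\sigma_g=\sigma_0$. So $\sigma$ and its translate by $g$ agree at $0$, and therefore on the connected scheme $\bG^0$. By (L) and (D2), $\sigma$ descends to a trivialization of $\bL|_{\bG^0}$. For any point $x$, the restriction of $\mu$ to $\{x\}\times\bG^0$ now shows that $\bL$ is constant on $x+\bG^0$.
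\end{proof}

\subsection{Cocycles on the component group}\label{ssec:cocycles}

When $\bL=\EE$, the isomorphisms $\mu$ and $\phi$ are locally constant functions on $\bG\times\bG$ and $\bG$. In other words, they are functions $a:\Pi\times\Pi\to\EEx$ and $b:\Pi\to\EEx$. Write $\cL(a,b)$ for the triple $(\EE,a,b)$. For $c:\Pi\to\EEx$ put $\partial c(x,y)=c(x+y)c(x)^{-1}c(y)^{-1}$; the functions $\partial c$ are the $2$-coboundaries for the trivial action of $\Pi$ on $\EEx$.

Condition \eqref{eq:assoc} says that $a$ is a $2$-cocycle, and \eqref{eq:frob} says that
\begin{equation}\label{eq:ab}
F^*a/a=\partial b.
\end{equation}
By \eqref{eq:mor}, an isomorphism $\cL(a,b)\to\cL(a',b')$ is a function $c:\Pi\to\EEx$ with
\begin{equation}\label{eq:c}
a=a'\cdot\partial c,\qquad b=b'\cdot F^*c/c.
\end{equation}
Tensor product multiplies the pairs $(a,b)$. Finally, since $G(k)$ maps onto $\Pi^F$, the trace of $\cL(a,b)$ is trivial if and only if $b=1$ on $\Pi^F$.

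\begin{proposition}\label{prop:ker}
The rule $\cL(a,b)\mapsto[a]$ defines an isomorphism $\ker\Tr_G\to\Hh^2(\Pi,\EEx)^{\W}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:constant}, every class in $\ker\Tr_G$ contains some $\cL(a,b)$. The cohomology class $[a]$ is invariant by \eqref{eq:ab} and independent of the representative by \eqref{eq:c}. So the rule defines a homomorphism.

For surjectivity, let $a$ be a cocycle with invariant class, and choose $b$ satisfying \eqref{eq:ab}. The left side of \eqref{eq:ab} is $1$ on $\Pi^F\times\Pi^F$, so $b|_{\Pi^F}$ is a character. Extend it to a character $\beta$ of $\Pi$. Then $\cL(a,b/\beta)$ is a character sheaf with trivial trace and class $[a]$.

For injectivity, suppose that $\cL(a,b)$ has trivial trace and that $a$ is a coboundary. By \eqref{eq:c} we may assume $a=1$. Then $b$ is a character of $\Pi$, by \eqref{eq:ab}, and it is trivial on $\Pi^F=\ker(F-\id)$. Hence $b(x)=c(Fx-x)$ for a character $c$ of $(F-\id)\Pi$. Extend $c$ to a character of $\Pi$. By \eqref{eq:c}, it is an isomorphism from $\cL(1,b)$ to the unit object $\cL(1,1)$.
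\end{proof}

\section{The dictionary and its complements}\label{sec:dict}

\subsection{The exact sequence}

\begin{theorem}\label{thm:main}
Let $G$ be a smooth commutative group scheme over $k$. Then $\Tr_G$ is surjective and its kernel is canonically isomorphic to $\Hh^2(\pi_0(\bG),\EEx)^{\W}$. That is, there is a canonical exact sequence
\[
0\longrightarrow \Hh^2(\pi_0(\bG),\EEx)^{\W}\longrightarrow \CSiso{G}\xrightarrow{\ \Tr_G\ } G(k)^*\longrightarrow 0.
\]
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:surj} and~\ref{prop:ker}.
\end{proof}

\subsection{Splitting and automorphisms}

The remaining material is not needed for Theorem~\ref{thm:main}. We first recover two further results of Cunningham and Roe.

\begin{corollary}\label{cor:more}
The sequence in Theorem~\ref{thm:main} has a canonical splitting. Moreover, $\Aut(\cL)\cong\Hom(\pi_0(\bG),\EEx)^{\W}$ for every character sheaf $\cL$.
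\end{corollary}

\begin{proof}
By (D2), the pair $(\bL,v)$ in the proof of Proposition~\ref{prop:surj} is determined by $\psi$ up to isomorphism. Tensoring such pairs shows that $\psi\mapsto[\cL_\psi]$ is a homomorphism $K^*\to\CSiso{G}$. To obtain the splitting, it suffices to show that this homomorphism factors through $G(k)^*$.

Suppose that $\psi$ is trivial on $G(k)$, which is the kernel of the projection $K\to D$. Then $\psi(g,d)=c(d)$ on $K$ for some character $c$ of $D$. The section $(g,d)\mapsto c(d)v_{(g,d)}$ is $K$-invariant, so it descends to a nowhere vanishing section $w$ of $\bL$. Since $c$ is a character and $\Phi$ preserves $d$, the formulas \eqref{eq:def} give $\mu(w_{x+y})=w_x\otimes w_y$ and $\phi(w_{Fx})=w_x$. Hence $\cL_\psi$ is trivial.

For the second statement, an automorphism of any rank-one local system on $\bG$ is a function $\Pi\to\EEx$, and \eqref{eq:mor} says exactly that this function is an $F$-invariant character.
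\end{proof}

\subsection{On extending discrete isogenies}

In \cite{CR18}, a \emph{discrete isogeny} is a finite \'etale surjective homomorphism of smooth group schemes over $k$ with trivial Galois action on its kernel. Lemma~3.1 there asserts that every discrete isogeny onto $G^0$ extends to one onto $G$ which is an isomorphism on component groups. The following example shows why we did not follow that route.

\begin{example}\label{ex:isogeny}
Let $k=\mathbb F_3$ and $G=(\Gm\times\ZZ/4\ZZ)/\langle(-1,2)\rangle$, now written multiplicatively. Then $G^0=\Gm$ and $\Pi$ has order $2$. The class $x\in G(k)$ of $(1,1)$ satisfies $x^2=-1\in G^0(k)$. Suppose that the squaring map $\Gm\to G^0$ extends to a discrete isogeny $u:E\to G$, with $E^0=\Gm$ and $\pi_0(u)$ an isomorphism. Then $\ker u=\{\pm1\}$, which is central in $E$, being normal of order $2$. Lift $x$ to $h\in E(\bk)$. We have $Fh=\pm h$, so $h^2$ is rational, and $h^2\in E^0$ because $E$ has two components. Thus $h^2\in E^0(k)=\{\pm1\}$, and $x^2=u(h^2)=1$, a contradiction.
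\end{example}

The proof of that lemma uses the vanishing of $\Ext^2_{\ZZ[\W]}(\Pi,A)$, where $A$ is the kernel of the isogeny. But the ring $\ZZ[\W]$ has global dimension $2$, and the Koszul complex of $(2,\Fr-1)$ gives $\Ext^2_{\ZZ[\W]}(\ZZ/2\ZZ,\ZZ/2\ZZ)\cong\ZZ/2\ZZ$. The consequence drawn from the lemma, that every character sheaf on $G^0$ extends to $G$ \cite[Prop.~3.3]{CR18}, is nevertheless true. Indeed, characters of $G^0(k)$ extend to $G(k)$, and by Theorem~\ref{thm:main} the map $\Tr_G$ is surjective and $\Tr_{G^0}$ is injective.

\end{document}
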